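\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{theorem}[corollary]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\dist}{{\rm dist}}
\def\Im{{\rm Im}\,}
\def\p{\partial}
\def\e{\epsilon}

\begin{document}

\title{Exact regularity of the natural parametrization for the Schramm-Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Theta_t$ be the natural length of chordal $SLE_\kappa$, $\kappa<8$, up to capacity time $t$. We find the exact modulus of continuity of $\Theta$ and of its inverse, each in the form of an integral test. In particular, the optimal H\"older exponent of $\Theta$ is twice the one obtained by Lawler and Rezaei, and it is attained with a logarithmic factor to spare. We also compute the almost sure multifractal spectrum of $\Theta$.
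\end{abstract}

\section{Introduction}

The interfaces of many critical planar lattice models are known or expected to converge to the Schramm-Loewner evolution ($SLE_\kappa$) \cite{Sch}. The limiting curve $\gamma$ carries two clocks. Half-plane capacity is the one in which the Loewner equation is driven by a Brownian motion. The natural parametrization is the one that corresponds to counting the steps of a lattice path. We take $0<\kappa<8$, so that the curve has dimension $d=1+\kappa/8$ \cite{Bf}, and write $\Theta_t$ for its natural length at capacity time $t$. This paper determines how fast and how slowly one clock can run relative to the other. The answer involves the numbers
\begin{equation}\label{exponents}
 \alpha_\pm=1-\frac{\kappa}{24+2\kappa\pm8\sqrt{8+\kappa}},\qquad
 \theta_\pm=(1-\alpha_\pm)\sqrt{d/2}.
\end{equation}
The following is known.
\begin{itemize}
\item The process $\Theta$ was constructed in \cite{LS,LZ} and identified with a multiple of the Minkowski content in \cite{LR2}.
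\item Lawler and Rezaei \cite[Theorem 3.3]{LR} proved that on compact subsets of $(0,\infty)$ it is H\"older continuous of every order less than $d\alpha_-/2$. Here $\alpha_-$, their $\alpha_*$, is the optimal H\"older exponent of $\gamma$ itself \cite{Lind,JL1}.
\item Later work gives more. The moment bounds of Rezaei and Zhan \cite{RZ} lead to every order less than $d\alpha_-$. Yuan \cite{Yu} showed that $\gamma$ has modulus $\delta^{\alpha_-}(\log\frac1\delta)^{\theta_-/d+\e}$, and Zhan \cite{Zh2} showed that the natural length in a disk of radius $r$ is $O(r^d(\log\frac1r)^{1-d/2})$, locally uniformly. Together these give the best bound we know of,
\begin{equation}\label{old}
 \Theta_{t+\delta}-\Theta_t=O\left(\delta^{d\alpha_-}(\log\tfrac1\delta)^{\theta_-+1-\frac d2+\e}\right).
\end{equation}
\item The regularity of $\gamma$ in natural time is studied in \cite{Zh1,HY}; it is noted in \cite{Zh1} that \cite{LR} does not treat the inverse of $\Theta$. The multifractal spectrum of the conformal maps at the tip of the curve was found by Johansson Viklund and Lawler \cite{JL2}.
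\end{itemize}

The power of the logarithm in \eqref{old} is positive, so it does not decide whether $\Theta$ is H\"older continuous of order $d\alpha_-$. We show that the correct power is negative. Our results, stated precisely in Theorems \ref{main} and \ref{spectrum}, hold for all $\kappa<8$.
\begin{itemize}
\item The largest increment of $\Theta$ over intervals of length $\delta$ is
\[ o\left(\delta^{d\alpha_-}\,(\log\tfrac1\delta)^{-\theta_-/2}\,\ell(\log\tfrac1\delta)^{\theta_-}\right) \]
if $\int^\infty dr/(r\ell(r))<\infty$. If the integral diverges, it exceeds every multiple of this function for arbitrarily small $\delta$. Here $\ell$ is any positive nondecreasing function.
\item The smallest increment obeys the same test, with $d\alpha_+$ and $-\theta_+$ in place of $d\alpha_-$ and $\theta_-$. Thus the inverse of $\Theta$ is H\"older continuous of order $1/(d\alpha_+)$, and of no larger order.
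\item For each $\alpha\in[\alpha_-,\alpha_+]$ we find the Hausdorff dimension of the set of times at which $\Theta$ has local exponent $d\alpha$. The measure $d\Theta$ lives on a set of dimension $1-\kappa^2/64$.
\end{itemize}
When $\kappa\le1$ the first statement requires staying away from $t=0$, as in \cite{LR}. We do not find the modulus near $t=0$ in that case.

Several of our tools come from elsewhere. We follow Yuan \cite{Yu} in studying regularity through the forward flow of interior points, and we use the martingales of \cite{RS,SW}. The barrier method comes from branching processes \cite{Br,AS}, and our test has the form of Hu's test for the minimum of a branching random walk \cite{Hu}. The lower bound on dimensions follows the second moment strategy of \cite{JL2}.

\subsection{Overview of the paper}

Section \ref{flowsec} sets notation and expresses the flow of a point in terms of a single Brownian motion. Section \ref{natsec} states the two theorems and derives the integral test from two estimates on the flow. The passage from the flow to $\Theta$ uses the conditional expectations that define the natural parametrization, and it loses only constants. The two estimates are proved in Section \ref{boundsec}. The last section computes the spectrum.

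\section{The flow of a point}\label{flowsec}

\subsection{$SLE$ and notation}

Let $a=2/\kappa$, so that $d=1+1/(4a)$. Constants $c$ are positive, may change from line to line, and may depend on $\kappa$ and on parameters that have been fixed. Let $U$ be a standard Brownian motion with augmented filtration $\F_t$, and let $g_t:H_t\to\Half$ solve $\p_tg_t=a/(g_t-U_t)$, $g_0(z)=z$. The curve is $\gamma$, and $H_t=\{z\in\Half:T_z>t\}$. See \cite{Law} for background. For $z\in H_t$ let
\[ Z_t=X_t+iY_t=g_t(z)-U_t,\qquad S_t=\frac{Y_t}{|Z_t|},\qquad \Upsilon_t=\frac{Y_t}{|g_t'(z)|}. \]
Then $\Upsilon_t/2\le\dist(z,\p H_t)\le2\Upsilon_t$. The functions $Y_t$, $\Upsilon_t$ and $Y_t^2/\Upsilon_t$ decrease, $\p_tY_t^2\ge-2a$, and $|\p_tg_t(z)|\le a/Y_t$. We also write
\[ f_t(\zeta)=g_t^{-1}(\zeta+U_t),\qquad D_t(y)=y\,|f_t'(iy)|=\Upsilon_t(f_t(iy)). \]
Under the substitution $\zeta=Z_t(z)$, the measure $\Upsilon_t^{-2}dA(z)$ becomes hyperbolic area $dA_h=(\Im\zeta)^{-2}dA(\zeta)$. By the Koebe and Schwarz-Pick theorems, $\log\Upsilon_t$, $\log Y_t$, $\log S_t$ and $\log|z|$ are Lipschitz functions of $\zeta$ in the hyperbolic metric, with a universal constant. We refer to this as \emph{distortion}.

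\begin{lemma}\label{compare}
Suppose $t'\le t$, $w\in H_t$, $y=Y_t(w)$ and $P\ge2$. If $t-t'\le Py^2$, $|U_t-U_{t'}|\le Py$ and $|Z_t(w)|\le Py$, then $|\log\Upsilon_t(w)-\log D_{t'}(y)|\le c\log P$.
\end{lemma}

\begin{proof}
We have $y\le Y_{t'}(w)\le c\sqrt P\,y$, and hence $\Upsilon_t(w)\le\Upsilon_{t'}(w)\le cP\,\Upsilon_t(w)$. Also $|Z_{t'}(w)|\le(2+a)Py$. So $Z_{t'}(w)$ is within hyperbolic distance $c\log P$ of $iy$, and distortion applies.
\end{proof}

Let $G(z)=(\Im z)^{d-2}\sin^{4a-1}(\arg z)$ be the Green's function. Let $M_t(z)=\Upsilon_t^{d-2}S_t^{4a-1}$, set equal to zero for $t\ge T_z$. This is a supermartingale, and $G^t(z)=G(z)-\E[M_t(z)]$ is the time-dependent Green's function. We write $\Theta(I)$ or $\Theta[s,t]$ for the increment of $\Theta$ over an interval. A \emph{dyadic interval} is one of the form $[j2^{-k},(j+1)2^{-k}]$ with $j,k\ge0$. We use the following known facts.
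\begin{itemize}
\item[(N1)] \cite{LS,LZ,LR,LR2} The process $\Theta$ is continuous, increasing and adapted, with $0<\E[\Theta_1]<\infty$. For Borel $\phi\ge0$ on $\overline\Half$,
\[ \E\int_0^t\phi(\gamma(s))\,d\Theta_s=\int_\Half\phi\,G^t\,dA. \]
\item[(N2)] \cite[Lemma 2.7]{LR} $G^t(z)=0$ if $(\Im z)^2\ge2at$, and $G^t(z)\le c\,G(z)\,e^{-|z|^2/8t}$.
\item[(N3)] \cite[Proposition 3.13]{LR}, with scaling. If $T$ is a finite stopping time and $y>0$ is $\F_T$-measurable, then $\hat\gamma(s)=y^{-1}[g_T(\gamma(T+y^2s))-U_T]$ is an $SLE_\kappa$ independent of $\F_T$. If $\hat\Theta$ is its natural parametrization, then
\[ \Theta[T,T+y^2t]=y^d\int_0^t|f_T'(y\hat\gamma(s))|^d\,d\hat\Theta_s. \]
\item[(N4)] \cite[Theorem 6.1]{FT} For some $\beta_0>0$, the $\beta_0$-H\"older seminorm of $\gamma$ on $[0,3]$ has finite expectation.
\end{itemize}

\subsection{A Brownian motion attached to each point}

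Let $\nu_0=2a-\frac12>0$ and, for $t<T_z$,
\[ u_t=\frac1{2a}\log\frac{\Upsilon_t}{Y_t^2},\qquad s_t=-\frac1{2a}\log\Upsilon_t,\qquad \xi_t=\log S_t+\frac{s_t}2. \]
Thus $\log Y=-a(u+s)$. The Loewner equation and It\^o's formula give
\begin{equation}\label{ito}
 du=\frac{X^2}{|Z|^4}\,dt,\qquad ds=\frac{Y^2}{|Z|^4}\,dt,\qquad d\xi=-\nu_0\,du+\frac{X}{|Z|^2}\,dU .
\end{equation}
Since $U$ is not differentiable on any interval, $u$ is strictly increasing. For each $z$, it tends to infinity as $t\uparrow T_z$ with probability one. Indeed, if $u$ stayed bounded then $\xi$ would converge. If also $s\to\infty$, then $S\to0$ and $du/ds=S^{-2}-1\to\infty$, which is impossible. If $s$ stayed bounded, then $Y$ and $S$ would be bounded below, so $T_z=\infty$ and $\int|Z|^{-2}dt=\infty$. This is impossible too.

We use $u$ as a clock. For $r\ge u_0$ let $t_z(r)$ be the time at which $u=r$, and write $Y(r),S(r),\dots$ for the values at that time. By \eqref{ito}, $\xi(r)$ is a Brownian motion with drift $-\nu_0$. For a parameter $\nu>0$ define
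\[ \rho=\nu+\nu_0,\qquad \tau=\frac{\nu_0^2-\nu^2}{4a},\qquad p=2+\tau-\frac\rho{4a},\qquad \alpha=\frac{2\nu}{2\nu+1}, \]
\[ B=\xi-\nu u,\qquad N=\Upsilon^p\,Y^{-2\tau}S^\rho,\qquad M^\nu=\Upsilon^{-2}N=e^{\rho B+\rho^2u/2}. \]
Then $M^\nu(r)$ is a martingale. Weighting by $M^\nu(r)/M^\nu_0$ defines a law $\Prob^\nu$ for the processes $(B,S)$ on $[u_0,\infty)$, under which $B$ has the increments of a standard Brownian motion. We have
\begin{equation}\label{linear}
 \log\Upsilon=4a(\log S-B-\nu u),\qquad \log Y=2a(\log S-B)-a(1+2\nu)u .
\end{equation}
Direct computation gives
\begin{equation}\label{pd}
 p-d=\frac{(\nu_0-\nu)(\rho+1)}{4a},
\end{equation}
\begin{equation}\label{Lambda}
 \Lambda(\alpha):=\alpha p-\tau=\frac{(1-\alpha)(16a\nu-\rho^2)}{4a}=d\alpha-\frac{2(\alpha+d-2)^2}{\kappa(1-\alpha)},
\end{equation}
\[ 4a(p-2\tau)=4a+1+(\nu-\nu_0)(\rho-1)=(\nu-\tfrac12)^2+(\tfrac72-\nu_0)(\nu_0+\tfrac12). \]
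The last line shows that
\begin{equation}\label{ptau}
 p-2\tau>1\ \text{ if }\nu\ge\nu_0,\qquad p-2\tau>0\ \text{ if }\kappa>1.
\end{equation}
The value $\nu_0$ corresponds to $\alpha=2-d$. The roots of $\rho^2=16a\nu$ are $\nu_\pm=2a(\sqrt2\pm\sqrt d)^2$. They satisfy $\nu_-<\nu_0<\nu_+$ and correspond to $\alpha=\alpha_\pm$. For $\nu=\nu_\pm$ we put $\sigma=8a-\rho=\mp4a\sqrt{2d}$. Then $\tau=\alpha p$, $p=\mp d/\theta_\pm$, and
\begin{equation}\label{critical}
 N=(\Upsilon/Y^{2\alpha})^p\,S^\rho=S^{8a}\,e^{-\sigma B}.
\end{equation}

The next lemma controls $S$ by the increments of $B$. For $v\le r$ let
\[ \Xi(v,r)=\max_{v\le r'\le r}\left[B(r')-B(r)-\tfrac\nu2(r-r')\right]. \]
By time reversal, $\Prob^\nu\{\Xi(v,r)>x\}\le e^{-\nu x}$.

\begin{lemma}\label{angle}
If $u_0\le v\le r$, then $\log[S(v)/S(r)]\le c+\Xi(v,r)$. If $O$ is the oscillation of $B$ on $[v,v+1]$, then $\log\Upsilon$, $\log Y$ and $\log S$ oscillate by at most $c(1+O)$ there, and $t_z(v+1)-t_z(v)\le e^{c(1+O)}|Z(v)|^2$.
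\end{lemma}

\begin{proof}
We have $d\log S=dB+\nu\,du-ds/2$ and $ds=S^2(1-S^2)^{-1}du$. Choose $\e_0\in(0,1)$ so that $ds\le\nu\,du$ when $S\le\e_0$. The first claim is trivial if $S(r)\ge\e_0$. Otherwise let $r'$ be the last time in $[v,r]$ with $S\ge\e_0$, or $r'=v$ if there is none. Then $S(r')\ge\e_0S(v)$ and
\[ \log[S(r)/S(r')]\ge B(r)-B(r')+\tfrac\nu2(r-r')\ge-\Xi(v,r). \]
The first claim shows that $s(v+1)-s(v)\le c(1+O)$. The rest follows from the definitions and $dt=|Z|^2(du+ds)$.
\end{proof}

\subsection{Barriers}

A \emph{barrier} is a nondecreasing function $b:\R\to[0,\infty)$ that vanishes on $(-\infty,1]$ and for which $b(r)-\frac12\log r$ is nonincreasing on $[1,\infty)$. In particular, $|b(r)-b(r')|\le\frac12\log(1+|r-r'|)$. We call $b$ \emph{summable} if $\sum_{k\ge0}2^{-k/2}e^{b(2^k)}<\infty$.

\begin{lemma}\label{barrier}
Let $\ell:[1,\infty)\to[1,\infty)$ be nondecreasing. If $\int_1^\infty dr/(r\ell(r))<\infty$, there is a summable barrier with $e^{b(r)}\ge\sqrt{r/2}/\ell(r)$ for $r\ge1$. Otherwise there are a barrier and a set of positive integers $m$ on which $e^{b(m)}\le\sqrt{2m}/\ell(m)$ and over which $\sum e^{b(m)}m^{-3/2}=\infty$.
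\end{lemma}

\begin{proof}
Let $\ell_0=1$ and $\ell_k=\min\{\ell(2^k),\sqrt2\,\ell_{k-1}\}$, a nondecreasing sequence. Put $e^{b(2^k)}=2^{k/2}/\ell_k$ and interpolate $b$ linearly in $\log r$. The indices with $\ell_k<\ell(2^k)$ contribute a finite amount to $\sum1/\ell_k$, because $\ell_k$ grows by the factor $\sqrt2$ at each of them. This proves the first claim. For the second, take the integers in $(2^{k-1},2^k]$ for those $k$ with $\ell_k=\ell(2^k)$.
\end{proof}

\section{Natural parametrization}\label{natsec}

\subsection{The main theorems}

\begin{theorem}\label{main}
Suppose $0<\kappa<8$, $0\le t_1<t_2<\infty$, and $\ell:[1,\infty)\to(0,\infty)$ is nondecreasing. Let $\overline\Theta(\delta)$ and $\underline\Theta(\delta)$ be the maximum and minimum of $\Theta_{t+\delta}-\Theta_t$ over $t_1\le t\le t_2-\delta$, and let $n=\log(1/\delta)$. With probability one, each of
\[ \limsup_{\delta\downarrow0}\frac{\overline\Theta(\delta)}{\delta^{d\alpha_-}}\left[\frac{\sqrt n}{\ell(n)}\right]^{\theta_-},\qquad
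 \limsup_{\delta\downarrow0}\frac{\delta^{d\alpha_+}}{\underline\Theta(\delta)}\left[\frac{\sqrt n}{\ell(n)}\right]^{\theta_+} \]
equals $0$ if $\int_1^\infty\frac{dr}{r\ell(r)}<\infty$ and equals $\infty$ otherwise. For the first of these we assume $t_1>0$ if $\kappa\le1$.
\end{theorem}

Taking $\ell(r)=\sqrt r$ and $\ell(r)=1$ shows that the optimal H\"older exponents of $\Theta$ and its inverse are $d\alpha_-$ and $1/(d\alpha_+)$, and that both are attained. The restriction on $t_1$ is necessary: if $\kappa\le1$ then $\alpha_-\ge1/2$, while $\Theta_\delta$ has the law of $\delta^{d/2}\Theta_1$.

\begin{theorem}\label{spectrum}
Suppose $0<\kappa<8$. Let $E_\alpha$ be the set of $t>0$ such that
\[ \lim_{\delta\downarrow0}\frac{\log(\Theta_{t+\delta}-\Theta_{t-\delta})}{\log\delta}=d\alpha . \]
For each $\alpha\in[\alpha_-,\alpha_+]$, with probability one $E_\alpha$ has Hausdorff dimension
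\[ \Lambda(\alpha)=d\alpha-\frac{2(\alpha+d-2)^2}{\kappa(1-\alpha)}. \]
With probability one, $E_\alpha$ is empty for all other $\alpha$, and the measure $d\Theta$ is carried by $E_{2-d}$, which has dimension $1-\kappa^2/64$.
\end{theorem}

\begin{proof} See Section \ref{specsec}. \end{proof}

We take the empty set to have dimension zero, and do not decide whether $E_{\alpha_\pm}$ are empty. After the substitution $\beta=1-2\alpha$, the function $\Lambda$ is the tip spectrum of \cite{JL2}. That spectrum concerns $f_t'(iy)$ at a single time $t$; the new point is that it also governs the increments of $\Theta$.

\subsection{Two estimates}

For $q=q(\nu)$ large, let $\chi(z)=(1+|z|)^{-q}$ if $p>2\tau$, and $\chi(z)=|z|^\rho(1+|z|)^{-q}$ otherwise. Let $\lambda(z)=1+|\log\Im z|+|\log|z||$. Since $M_0^\nu(z)=|z|^{p-2\tau-2}S_0^{\rho^2/4a}$, we have
\begin{equation}\label{chi}
 \int_\Half\chi(z)\,M_0^\nu(z)\,[\lambda(z)+\Im z]\,dA(z)<\infty .
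\end{equation}
By \eqref{ptau}, the factor $|z|^\rho$ is present only if $\nu<\nu_0$ and $\kappa\le1$, and then the curve is simple. So $\chi$ is bounded below on $\gamma[t_1,t_2]$, provided that $t_1>0$ or $\kappa>1$.

Fix $\e\in(0,1)$. We work in one of two settings. The first serves for Theorem \ref{main} and the second for Theorem \ref{spectrum}.
\begin{itemize}
\item[(A)] $\nu=\nu_\pm$, $b$ is a summable barrier, $0<\eta\le1$, and $1\le K<\infty$.
\item[(B)] $\nu>0$, $b(r)=-\e r$, $\eta=0$, and $K=\infty$.
\end{itemize}
In either setting let
\[ F_t(z)=\chi(z)\,N_t(z)\,e^{b(\log1/Y_t(z))}. \]
We say that $z$ is \emph{alive} at time $t<T_z$ if $F_{t'}(z)\le e^K$ for all $t'\le t$. Let $T^K$ be the infimum of the times at which $F_t(z)>e^K$ for some $z\in H_t$; it is a stopping time. Let $\omega(x)=\min\{x^\e,x^{-3}\}$, and for a dyadic interval $I$ put
\[ J_I=\int_\Half\ \sup_{t\in I:\ z\text{ alive at }t}\ \Upsilon_t^{-2}\,F_t^{1+\eta}\,\omega\big(|Z_t|/\sqrt{|I|}\big)\,dA(z). \]
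If $I=[t,t+\delta]$, $w=f_t(i\sqrt\delta)$ and $t<T^K$, then distortion gives
\begin{equation}\label{tip}
 F_t(w)=\chi(w)\,D_t(\sqrt\delta)^p\,\delta^{-\tau}e^{b(\frac12\log\frac1\delta)},\qquad F_t(w)^{1+\eta}\le c\,J_I .
\end{equation}

\begin{proposition}\label{first}
In both settings $\sum_I\E[J_I]<\infty$, where the sum is over all dyadic intervals. In setting {\rm(A)}, $T^K\to\infty$ with probability one as $K\to\infty$.
\end{proposition}

\begin{proof} See Section \ref{onesec}. \end{proof}

\begin{proposition}\label{second}
Let $\nu=\nu_\pm$. There exist $c,t^*,m_0$ and a compact set $\cK\subset\Half$, depending only on $\kappa$, such that the following holds. Let $b$ be a barrier and $\cN$ a finite set of integers $m\ge m_0$ with $1\le\sum_{m\in\cN}e^{b(m)}m^{-3/2}\le2$. Let $y_m=\exp\{-a(1+2\nu)m-2ab(m)/\sigma\}$. Then with probability at least $c$ there exist $m\in\cN$ and $t\le t^*$ with
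\begin{equation}\label{extreme}
 f_t(iy_m)\in\cK,\qquad \left[D_t(y_m)/y_m^{2\alpha}\right]^p\ge c\,e^{-b(m)}.
\end{equation}
\end{proposition}

\begin{proof} See Section \ref{twosec}. \end{proof}

\subsection{From the flow to the natural length}

\begin{lemma}\label{fresh}
There exist an interval $I_0\subset[0,1]$, a compact set $\cK_0\subset\Half$ and $p_0>0$ with the following property. If $T,y$ are as in {\rm(N3)} and $I=T+y^2I_0$, then with conditional probability at least $p_0$ given $\F_T$,
\[ \Theta(I)\asymp D_T(y)^d,\qquad \gamma(I)\subset f_T(y\cK_0). \]
\end{lemma}

\begin{proof}
By (N1), $d\Theta$ is nonzero on $[0,1]$ with positive probability and does not charge $\{t:\gamma(t)\in\R\}$. By countability we can fix a dyadic $I_0$, a compact $\cK_0$ and $c$ such that the event $\{\gamma(I_0)\subset\cK_0,\ 1/c\le\Theta(I_0)\le c\}$ has positive probability. Apply this to $\hat\gamma$ and use (N3) and distortion.
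\end{proof}

\begin{lemma}\label{negative}
For $t\ge0$ and $\delta>0$ we have $\Theta[t,t+\delta]\ge V\,D_t(\sqrt\delta)^d$, where $V$ is independent of $\F_t$, has a law not depending on $t$ or $\delta$, and has finite negative moments of all orders.
\end{lemma}

\begin{proof}
By (N3) and distortion we can take $V=\int_0^1e^{-c\varrho(i,\hat\gamma(s))}\,d\hat\Theta_s$, where $\varrho$ is hyperbolic distance. To estimate it, we may assume $\hat\gamma=\gamma$. Apply Lemma \ref{fresh} with $y=1/k$ and $T=j/k^2$, $0\le j<k^2$. Except on an event of probability $O(e^{-ck^2})$, one of these trials succeeds and $\max_{[0,1]}|U|\le k$. For the successful trial, $w=f_T(iy)$ satisfies $1/k\le\Im w\le c$ and $|w|\le ck$, and $D_T(y)\ge y^2/\Im w$. Moreover $\gamma(I)$ is within bounded hyperbolic distance of $w$. Hence $V\ge k^{-c}$ for large $k$.
\end{proof}

Upper bounds for $\Theta$ are harder, because the curve may reach parts of $H_t$ on which $f_t'$ is much larger than it is above the tip. The next lemma handles this. Let
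\[ \psi(\delta)=\left[\delta^{\tau}\,e^{-b(\frac12\log\frac1\delta)}\right]^{d/p}. \]

\begin{lemma}\label{positive}
Suppose $\nu<\nu_0$, and $t_1>0$ or $\kappa>1$. In either setting, if $\e$ and $\eta$ are small enough and $k=(1+\eta)p/d$, then with probability one
\[ \sum_{I\ {\rm dyadic}}\left[\frac{\Theta(I\cap[t_1,t_2])}{\psi(|I|)}\right]^k<\infty . \]
\end{lemma}

\begin{proof}
We have $\tau>0$ and $\rho+1<4a$, so \eqref{pd} gives $0<p-d<\nu_0-\nu$. Fix $I$ of length $\delta$, and let $A_t$ be the integral of $\chi(\gamma)^{d/p}\,d\Theta$ over $I\cap[0,t\wedge T^K]$. Let $T$ be a stopping time with values in $I$. Write $\zeta=Z_T(z)$, $x=|\zeta|/\sqrt\delta$ and $S=\sin\arg\zeta$. On $\{T<T^K\}$, (N1)--(N3) give
\[ \E[A_\infty-A_T\mid\F_T]\le c\int\chi^{d/p}\,\Upsilon_T^d\,S^{2\nu_0}\,e^{-x^2/8}\,dA_h, \]
and otherwise the left side is zero. Now $\chi\Upsilon^p=F\,Y^{2\tau}S^{-\rho}e^{-b(\log1/Y)}$ and $Y=\sqrt\delta\,xS$. In both settings $|b(r)-b(r')|\le\e|r-r'|+c$. Therefore the integrand is at most $c\,\psi(\delta)\,F_T^{d/p}\,\phi(x)\,S^\mu$, where
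\[ \phi(x)=x^{2\tau d/p}\,(x+x^{-1})^\e\,e^{-x^2/8},\qquad \mu=2\nu_0-\frac{\rho d}p-\e . \]
Let $k'$ be the exponent conjugate to $k$. In polar coordinates $dA_h=S^{-2}\,d\vartheta\,dx/x$. Since all points of $H_T$ are alive, H\"older's inequality bounds the integral by
\[ c\,\psi(\delta)\,J_I^{1/k}\left[\int_0^\infty\big(\omega(x)^{-1/k}\phi(x)\big)^{k'}\frac{dx}x\ \int_0^\pi(\sin\vartheta)^{\mu k'-2}\,d\vartheta\right]^{1/k'}. \]
The first integral is finite if $\e<\tau d/p$. The second is finite if $\mu k'>1$. At $\e=\eta=0$ we have $k'=p/(p-d)$ and
\[ \mu p=2\nu_0p-\rho d>(\nu_0-\nu)d>p-d, \]
so this holds for small $\e,\eta$. Thus $\E[A_\infty-A_T\mid\F_T]\le c\,\psi(\delta)J_I^{1/k}$.

Garsia's inequality \cite[VI.99]{DM} states that if $A$ is continuous, adapted and increasing with $A_0=0$, and $\E[A_\infty-A_T\mid\F_T]\le\E[R\mid\F_T]$ for all stopping times $T$, then $\|A_\infty\|_k\le k\|R\|_k$. Hence $\E[A_\infty^k]\le c\,\psi(\delta)^k\,\E[J_I]$. Sum over $I$ using Proposition \ref{first}. The lemma follows because $T^K>t_2$ for large $K$ and $\chi$ is bounded below on $\gamma[t_1,t_2]$.
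\end{proof}

\begin{proof}[Proof of Theorem \ref{main} given Propositions \ref{first} and \ref{second}]
We may assume $\ell\ge1$. For $\nu=\nu_\pm$ and an interval $I$, let
\[ \mathcal R(I)=\left[\frac{\Theta(I)}{|I|^{d\alpha}}\right]^{p/d}\frac{\sqrt n}{\ell(n)},\qquad n=\log\frac1{|I|}. \]
Since $p=\mp d/\theta_\pm$, the two quantities in the theorem are the upper limits of $\mathcal R(I)^{\theta_-}$ and $\mathcal R(I)^{\theta_+}$ over $I\subset[t_1,t_2]$ as $|I|\to0$.

Suppose the integral converges, and take $b$ from Lemma \ref{barrier}. Then $\mathcal R(I)\le c\,[\Theta(I)/\psi(|I|)]^{p/d}$. For $\nu=\nu_-$, Lemma \ref{positive} shows that $\Theta(I\cap[t_1,t_2])/\psi(|I|)\to0$ over dyadic intervals. Every short interval is covered by two dyadic ones of comparable length, so the first upper limit is zero.

For $\nu=\nu_+$ we have $p<0$. Take $\eta=1$, $I=[t,t+\delta]$ dyadic, and $w=f_t(i\sqrt\delta)$. By Lemma \ref{negative} and \eqref{tip}, $\chi(w)\,\mathcal R(I)\le c\,V^{p/d}F_t(w)$. Since $V$ is independent of $\F_t$,
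\[ \E\left[\chi(w)^2\,\mathcal R(I)^2;\ t<T^K\right]\le c\,\E[J_I], \]
which is summable. For $t\le t_2$ the points $w$ lie in a random bounded set, on which $\chi$ is bounded below. So $\mathcal R(I)\to0$ over dyadic $I\subset[0,t_2]$. Every short interval contains a dyadic one of comparable length, so the second upper limit is zero.

Now suppose the integral diverges, and let $\nu=\nu_\pm$. Given $b$ and $\cN$ as in Proposition \ref{second}, let $T$ be the first time that \eqref{extreme} holds for some $m\in\cN$, truncated at $t^*$. Apply Lemma \ref{fresh} at $T$ with $y=y_m$. With probability at least $c$ we obtain an interval $I\subset[0,t^*+1]$ such that $\gamma(I)$ lies in a fixed compact subset of $\Half$ and, for some $m\in\cN$,
\[ m/c_1\le\log(1/|I|)\le c_1m,\qquad [\Theta(I)/|I|^{d\alpha}]^{p/d}\ge c\,e^{-b(m)}. \]
The constants depend only on $\kappa$. For each large $j$ we use this with $b$ and $\cN\subset[j,\infty)$ obtained from Lemma \ref{barrier} for the function $j\,\ell(2c_1r)$. Such an $\cN$ exists because $e^{b(m)}m^{-3/2}\le1$. The resulting interval satisfies $\mathcal R(I)\ge cj\,\ell(2n)/\ell(n)$. With probability at least $c$ this happens for infinitely many $j$.

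Let $\mathcal E_\e$ be the event that there are intervals $I_j\subset[0,\e]$ with $|I_j|\to0$, $\mathcal R(I_j)\to\infty$, and $\bigcup\gamma(I_j)$ relatively compact in $\Half$. Scaling changes $n$ by an additive constant, so $\Prob(\mathcal E_\e)\ge c$ for all $\e>0$. By Blumenthal's zero-one law, $\Prob(\mathcal E_\e)=1$. Finally apply (N3) with $T=t_1$ and $y=1$. Since $\log|f_{t_1}'|$ is bounded on compact subsets of $\Half$, such intervals for $\hat\gamma$ give intervals in $[t_1,t_2]$ along which $\mathcal R\to\infty$.
\end{proof}

\section{Bounds on the flow}\label{boundsec}

\subsection{Proof of Proposition \ref{first}}\label{onesec}

Fix $z$ and let $r_j=u_0+j$. We say that $z$ is alive at $r_j$ if it is alive at time $t_z(r_j)$.

\begin{lemma}\label{onepoint}
Let $\Sigma(z)=\sum_{j\ge0}\E\left[\Upsilon(r_j)^{-2}F(r_j)^{1+\eta};\ z\text{ alive at }r_j\right]$. Then $\int\Sigma\,dA<\infty$. In setting {\rm(A)}, $\int\Sigma\,dA\le cKe^{\eta K}$ with $c$ independent of $K$.
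\end{lemma}

\begin{proof}
Let $n_j=\log(1/Y(r_j))$. Changing measure,
\[ \Sigma(z)=\chi(z)\,M^\nu_0(z)\sum_{j\ge0}\E^\nu\left[e^{b(n_j)}F(r_j)^\eta;\ z\text{ alive at }r_j\right]. \]
In setting (B) the $j$th term is at most $(\Im z)^\e e^{-a\e j}$, and \eqref{chi} finishes the proof. Assume (A). Let $j_0=0$, and for $k\ge1$ let $j_k$ be the first $j$ with $n_j\ge2^k$.

\begin{itemize}
\item {\bf Claim 1.} Given the process up to $r_{j_k}$, the expected sum of $F(r_j)^\eta$ over those $j\ge j_k$ at which $z$ is alive is at most $c\,e^{\eta K}$.
\end{itemize}
By \eqref{critical}, Lemma \ref{angle} and the monotonicity of $b$, for $r<r'$,
\[ \log F(r')-\log F(r)\ge-\sigma[B(r')-B(r)]-8a\,[c+\Xi(r,r')]. \]
The right side is independent of the past at $r$. Let $h\ge1$. If $r'-r=\lceil Ch^2\rceil$ with $C$ a large constant, the right side exceeds $h$ with probability at least $1/4$. So each time $z$ is alive with $F(r_j)\ge e^{K-h}$, it dies within $\lceil Ch^2\rceil$ steps with probability at least $1/4$. The expected number of such $j$ is therefore at most $ch^2$. Summing $ch^2e^{\eta(K-h+1)}$ over integers $h\ge1$ proves the claim.

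\begin{itemize}
\item {\bf Claim 2.} $\Prob^\nu\{z\text{ alive at }r_{j_k}\}\le c\,(K+\lambda(z))\,2^{-k/2}$.
\end{itemize}
We may assume $2^k\ge C\lambda(z)$ for a large constant $C$. Let $R_i$ be the first $r$ with $B(r)-B(u_0)+\frac\nu2(r-u_0)=i$. The increments of $R_i$ are independent and identically distributed, with mean $2/\nu$ and finite positive variance. Hence $W_i=B(R_i)-B(u_0)$ is a centered random walk. Since $\Xi(u_0,R_i)=0$, Lemma \ref{angle} gives $S(R_i)\ge cS(u_0)$. This has two consequences. By \eqref{critical}, if $z$ is alive at $R_i$ then $\sigma W_i\ge-c(K+\lambda(z))$. By \eqref{linear}, for $i\ge1$,
\[ \log(1/Y(R_i))\le\lambda(z)+c\,(i+R_i-u_0). \]
Let $l=\lfloor2^k/C\rfloor$. By Chebyshev's inequality, $\log(1/Y(R_l))<2^k$, and hence $R_l<r_{j_k}$, except with probability $c/l$. A centered random walk with finite positive variance stays above $-x$ for $l$ steps with probability at most $c(1+x)l^{-1/2}$ \cite{Ko}. This proves the claim.

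For $j_k\le j<j_{k+1}$ we have $b(n_j)\le b(2^{k+1})\le b(2^k)+1$. The two claims bound the sum over $j$ by $c\,e^{\eta K}(K+\lambda(z))\sum_k2^{-k/2}e^{b(2^k)}$. Now use \eqref{chi}.
\end{proof}

Let $O_j$ be the oscillation of $B$ on $[r_j,r_{j+1}]$. Under $\Prob$ it is independent of the past at $r_j$ and has all exponential moments. By Lemma \ref{angle}, on $[r_j,r_{j+1}]$ each of $\Upsilon$, $F$ and $|Z|$ changes by a factor of at most $e^{c(1+O_j)}$. The corresponding capacity times meet at most $2+e^{c(1+O_j)}|Z(r_j)|^2/\delta$ dyadic intervals of length $\delta$. Since
\[ \sup_{x>0}\ \sum_{\delta\in2^\Z}(1+x^2/\delta)\,\omega(x/\sqrt\delta)<\infty, \]
we get $\sum_I\E[J_I]\le c\int\Sigma\,dA<\infty$. In the same way, in setting (A) with $\eta=1$,
\begin{equation}\label{supbound}
 \E\int\sup_{t:\ z\text{ alive at }t}\Upsilon_t^{-2}F_t^2\,dA(z)\le cKe^K .
\end{equation}

To prove the second assertion, fix $t_2$ and $\delta>0$, and let $F^*$ be the supremum of $F_t(z)$ over $t\le t_2$ and $z$ with $Y_t(z)\ge\delta$. For such $t,z$, both $Y_t$ and $\Upsilon_t$ are comparable to $\Im z$, with constants depending on $\delta,t_2$. Hence $F^*<\infty$ if $q$ is large. Suppose $e^{K-1}<F^*\le e^K$, and choose such $t,z$ with $F_t(z)>e^{K-1}$. Consider the points $w$ with $Y_t(w)\ge Y_t(z)$ for which $Z_t(w)$ is within hyperbolic distance one of $Z_t(z)$. They are all alive at time $t$, they have $F_t(w)\ge ce^K$, and their $dA_h$-measure is at least $c$. So the integral in \eqref{supbound} is at least $ce^{2K}$, and
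\[ \Prob\{e^{K-1}<F^*\le e^K\}\le cKe^{-K}, \]
uniformly in $\delta$. Summing over integers $K$ and letting $\delta\downarrow0$ shows that $F$ is bounded up to time $t_2$ with probability one. \qed

\subsection{Proof of Proposition \ref{second}}\label{twosec}

Let $Q=\{|z-i/2|\le1/4\}$. For $z\in Q$ we have $0<u_0\le c$, $|B(u_0)|\le c$ and $M_0^\nu\asymp1$. For $m\le\infty$ let $e_m(r)=\min\{r,m-r\}$. We will impose the condition
\begin{equation}\label{osc}
 |B(r')-B(r)|\le\tfrac\nu2|r'-r|+L\log(2+e_m(r)),\qquad r,r'\in[u_0,v],
\end{equation}
where $v\le m$ and $L$ is a large constant. The first lemma is deterministic and holds for every $\nu>0$.

\begin{lemma}\label{ray}
Suppose $z\in Q$ satisfies \eqref{osc}. Let $r\in[u_0,v]$, $t=t_z(v)$ and $P=2+e_m(r)$. Then $S(r)\ge P^{-c}$ and $t-t_z(r)\le P^c\,Y(r)^2$. If $w\in H_t$ and $Y_t(w)=Y(r)$, then
\[ |u_t(w)-r|+|B_t(w)-B(r)|\le c\log\big(P/S_t(w)\big). \]
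\end{lemma}

\begin{proof}
The bound on $S(r)$ follows from Lemma \ref{angle}, since $\Xi(u_0,r)\le L\log P$. Let $y=Y(r)$. For $r'\in[r,v]$ we have $r'-r\le a^{-1}\log(y/Y(r'))$. So between the times $t_z(r)$ and $t$,
\[ 1/S\le[P+a^{-1}\log(y/Y)]^c . \]
The Loewner equation gives $dt=-Y\,dY/(aS^2)$ and $dU=-dX-(X/Y)\,dY$, and $|X|\le Y/S$. Integrating in $Y$ over $(0,y)$ gives $t-t_z(r)\le P^cy^2$ and $|U_t-U_{t_z(r)}|\le P^cy$. Lemma \ref{compare} and distortion now show that $|\log\Upsilon_t(w)-\log\Upsilon(r)|\le c\log(P/S_t(w))$. The last claim follows because $u$ and $B$ are linear in $\log\Upsilon$, $\log Y$ and $\log S$.
\end{proof}

For the rest of this section $\nu=\nu_\pm$, and no constant depends on $b$ or $\cN$. Define the \emph{height} $h=\sigma B-b(u)$. We say that $z\in Q$ is \emph{$m$-good up to $v$} if \eqref{osc} holds and
\begin{equation}\label{repel}
 h(r)\ge e_m(r)^{1/4}-L,\qquad r\in[u_0,v].
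\end{equation}
Let $E(z,m)$ be the event that $z$ is $m$-good up to $m$ and $0\le h(m)\le1$.

\begin{lemma}\label{ballot}
We can fix $L$ and $m_0$ so that for $m\ge m_0$ and $z\in Q$, $\Prob^\nu(E(z,m))\ge c\,m^{-3/2}$. If $z$ is $m$-good up to $v\le m$, the conditional $\Prob^\nu$-probability of $E(z,m)$ is at most $c\,(1+L+h(v))\,(1+m-v)^{-3/2}$.
\end{lemma}

\begin{proof}
For the upper bound assume $m-v\ge1$, and cut $[v,m]$ into three equal parts. On $E(z,m)$, the process $\sigma B$ stays above $\sigma B(v)-h(v)-L$ on the first part and above $\sigma B(m)-L-2$ on the last. These events are independent, with probabilities at most $c(1+L+h(v))(m-v)^{-1/2}$ and $c(m-v)^{-1/2}$. Given the increments on these two parts, the increment of $\sigma B$ over the middle part must lie in a prescribed unit interval. This has probability at most $c(m-v)^{-1/2}$.

For the lower bound, recall that for a Brownian motion $W$ in any dimension, and $\e>0$, $j\ge0$,
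\begin{equation}\label{brown}
 \Prob\Big\{\sup_{r\in[j,j+1],\ r'\ge0}\big(|W(r')-W(r)|-\e|r'-r|\big)>x\Big\}\le c\,e^{-x/c}.
\end{equation}
Consider the two independent paths
\[ 1+\sigma[B(u_0+r)-B(u_0)],\ \ r\le\tfrac m3-u_0,\qquad\quad 1+\sigma[B(m-r)-B(m)],\ \ r\le\tfrac m3 . \]
We ask that each of them, call it $R$, end in $[\sqrt m,2\sqrt m]$ and satisfy
\[ R(r)\ge2r^{1/4}-L_1,\qquad |R(r')-R(r)|\le\tfrac{|\sigma|\nu}4|r'-r|+L_1\log(2+r). \]
Suppose $R$ is instead a three-dimensional Bessel process started at $1$ and run at speed $\sigma^2$. By \eqref{brown} and the rate of escape of Brownian motion in $\R^3$, these inequalities hold for all times with probability tending to one as $L_1\to\infty$. The condition on the endpoint has probability at least $c$. The Bessel process is Brownian motion killed at zero and weighted by its position. So for large $L_1$ each of our two requests is met with probability at least $c\,m^{-1/2}$.

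Given both paths, $0\le h(m)\le1$ holds when the increment of $\sigma B$ over $[m/3,2m/3]$ lies in a certain unit interval within $O(\sqrt m)$ of the origin. This has probability at least $c\,m^{-1/2}$. Given the increment, the middle piece is a Brownian bridge with both ends above $\sqrt m-c$. With probability at least $c$ it stays above $\sqrt m/2$ and, by \eqref{brown}, its increments are bounded by $\frac{|\sigma|\nu}4|r'-r|+L_1\log m$.

Since $b$ is nondecreasing and $b(r)\le\frac12\log r$ for $r\ge1$, \eqref{repel} now holds for large $L$. So does \eqref{osc}: insert the points $m/3$ and $2m/3$ if they lie between $r$ and $r'$, and use $\log(2+e_m(r''))\le\log(2+e_m(r))+\log(1+|r'-r|)$ for $r''$ between $r$ and $r'$.
\end{proof}

The next lemma replaces the tree structure of a branching random walk. When one point succeeds, every other good point is high unless its clock is near $0$ or near that of the first.

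\begin{lemma}\label{separate}
Suppose $m_0$ is large, $m,m'\ge m_0$, $E(z,m')$ occurs, and $t=t_z(m')$. If $w\in Q\cap H_t$ is $m$-good up to $v=u_t(w)\le m$, and $h=h_t(w)$, then
\[ \min\{v,|v-m'|\}\le c\,(1+|h|)^4 . \]
\end{lemma}

\begin{proof}
Superscripts will indicate the point. By \eqref{repel} and Lemma \ref{ray}, $\log(1/S_t(w))\le c\log(2+|h|)$. There are three cases.

If $Y_t(w)\ge\Im z$, then $v\le c$ by the definition of $u$.

If $Y_t(z)\le Y_t(w)<\Im z$, choose $r\le m'$ with $Y^z(r)=Y_t(w)$. Since $b$ is Lipschitz, Lemma \ref{ray} gives
\[ |v-r|+|h-h^z(r)|\le c\log(2+e_{m'}(r))+c\log(2+|h|). \]
As $h^z(r)\ge e_{m'}(r)^{1/4}-L$, this forces $e_{m'}(r)\le c(1+|h|)^4$ and then $|v-r|\le c(1+|h|)$. The claim follows from $\min\{v,|v-m'|\}\le e_{m'}(r)+|v-r|$.

If $Y_t(w)<Y_t(z)$, note that $Y_t(z)<\Im w$ for large $m_0$, and choose $r\le v$ with $Y^w(r)=Y_t(z)$. Apply Lemma \ref{ray} with the roles of $z$ and $w$ exchanged. Since $S_t(z)\ge c$,
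\[ |m'-r|+|h^z(m')-h^w(r)|\le c\log(2+e_m(r)). \]
But $h^z(m')\le1$ and $h^w(r)\ge e_m(r)^{1/4}-L$. Hence $e_m(r)\le c$ and $|m'-r|\le c$. For large $m_0$ this means $m-r\le c$. Since $r\le v\le m$, we get $|v-m'|\le c$.
\end{proof}

Let $\Phi(z,m)$ be $e^{b(m)}M^\nu(m)\,1_{E(z,m)}$, evaluated for the point $z$, and let
\[ \mathcal W=\sum_{m\in\cN}\int_Q\Phi(z,m)\,dA(z). \]
By Lemma \ref{ballot}, $\E[\mathcal W]\asymp1$. We will show that on the event $E(z,m')$, with $t=t_z(m')$,
\begin{equation}\label{potential}
 \sum_{m\in\cN}\int_Q\E\left[\Phi(w,m);\ t_w(m)\ge t\mid\F_t\right]dA(w)\le c .
\end{equation}
Ordering pairs by their times, we then get $\E[\mathcal W^2]\le c\,\E[\mathcal W]$, and so $\Prob\{\mathcal W>0\}\ge c$.

Let $v=u_t(w)$ and $h=h_t(w)$. The term $(w,m)$ vanishes unless $w\in H_t$ is $m$-good up to $v\le m$. By \eqref{critical}, $M^\nu_t(w)=\Upsilon_t^{-2}S_t^{8a}e^{-h-b(v)}$. By Lemma \ref{ballot}, the term is at most
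\[ c\,\Upsilon_t^{-2}\,S_t^{8a}\,(1+L+h)\,e^{-h}\cdot e^{b(m)-b(v)}(1+m-v)^{-3/2}. \]
The last factor has a bounded sum over $m\in\cN$, $m\ge v$. Indeed, $e^{b(m)-b(v)}\le\sqrt2$ for $m\le2v$, and for $m>2v$ the factor is at most $c\,e^{b(m)}m^{-3/2}$. So the left side of \eqref{potential} is at most $c\int e^{-h/2}S_t^{8a}\,dA_h$, taken over points with $h\ge-L$ that satisfy the conclusion of Lemma \ref{separate}.

Partition these points according to the integer parts of $v$ and $h$. Within one class, $u$ and $B$ are known up to $O(1)$. By \eqref{linear}, the argument $\vartheta$ of $\zeta=Z_t(w)$ then determines $\log|\zeta|$ up to $O(1)$. Hence the integral of $S_t^{8a}\,dA_h$ over the class is at most $c\int_0^\pi\sin^{8a-2}\vartheta\,d\vartheta<\infty$. For $\lfloor h\rfloor=i$ there are at most $c(1+|i|)^4$ classes. Summing over $i\ge-L-1$ proves \eqref{potential}.

If $\mathcal W>0$, then some $E(z,m)$ occurs. Let $t=t_z(m)$. Lemma \ref{ray} with $r=u_0$ bounds $t$ by a constant $t^*$, and with $r=m$ it gives $S(m)\ge c$. By \eqref{linear}, $Y(m)\asymp y_m$, so $Z_t(z)$ is within bounded hyperbolic distance of $iy_m$. By \eqref{critical}, $N(m)\ge c\,e^{-b(m)}$. Distortion now gives \eqref{extreme}. \qed

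\section{Proof of Theorem \ref{spectrum}}\label{specsec}

Theorem \ref{main} shows that $E_\alpha$ is empty for $\alpha\notin[\alpha_-,\alpha_+]$. From now on $\nu$ and $\alpha$ correspond as in Section \ref{flowsec}, $\Lambda=\Lambda(\alpha)$, we use setting (B), and $0<t_1<t_2$.

\begin{lemma}\label{uniform}
For $0<\e<1$, with probability one, for all small $\delta$ and all $t\in[t_1,t_2]$,
\[ D_t(\sqrt\delta)+|f_t(i\sqrt\delta)-\gamma(t)|\le\Theta[t,t+\delta]^{(1-\e)/d}. \]
\end{lemma}

\begin{proof}
Given $t$ and a small $y$, choose a dyadic $I\subset[t,t+y^2]$ with $|I|\ge y^2/4$ and left endpoint $t'$. Lemma \ref{negative} and the Borel-Cantelli lemma give $\Theta(I)\ge y^{o(1)}D_{t'}(\sqrt{|I|})^d$. Lemma \ref{compare}, distortion and L\'evy's modulus of continuity give $D_t(y)\le y^{-o(1)}D_{t'}(\sqrt{|I|})$. Both bounds are uniform in $t$. By Theorem \ref{main}, $\Theta[t,t+y^2]\le y^{2d\alpha_-}$ for small $y$. Hence, for $y\le\sqrt\delta$,
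\[ D_t(y)\le y^{-o(1)}\,\Theta[t,t+y^2]^{1/d}\le y^{\e\alpha_-}\,\Theta[t,t+\delta]^{(1-\e)/d}. \]
Finally, $|f_t(i\sqrt\delta)-\gamma(t)|\le\int_0^{\sqrt\delta}D_t(y)\,dy/y$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{mass}
Suppose $\nu\ge\nu_0$ and $\mathcal D\subset\Half$ is a bounded Borel set. For $r>0$ and $\delta\le1/2$,
\[ \E\int_0^\infty1\{\gamma(t)\in\mathcal D,\ |f_t(i\sqrt\delta)-\gamma(t)|\le r\}\,d\Theta_t\le c\,r^{d-p}\,\delta^\tau\log(1/\delta). \]
\end{lemma}

\begin{proof}
Note that $p\le d$. Let $z=\gamma(t)$ be a point that is counted, and let $w=f_t(i\sqrt\delta)$, so that $\Im w\ge\sqrt\delta$. Points with $\Im z\le\sqrt\delta/4$ occur only if $r\ge\sqrt\delta/2$. By (N1) they contribute at most $c\,\delta^{(d-1)/2}$, which is then at most $c\,r^{d-p}\delta^\tau$ by \eqref{ptau}.

For the other points let $T=T(z)$ be the first time that $Y_T(z)=\sqrt\delta/4$. By Harnack's inequality, $Y_T\le3\sqrt\delta/4$ on the disk of radius $\Upsilon_T(z)/4$ about $z$. Since $Y_T(w)\ge\sqrt\delta$, the point $w$ is outside this disk. So $\Upsilon_T(z)\le4r$.

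Cut time into intervals $[t',t'']$ of length $\delta/(32a)$. By (N1) and (N3), given $\F_{t'}$, the expected natural length traced during $[t',t'']$ has density $M_{t'}(z)-\E[M_{t''}(z)\mid\F_{t'}]$. By (N2) this vanishes unless $T(z)\le t'$. Summing over the intervals and using optional stopping, we bound the contribution by the integral over $z\in\mathcal D$, $\Im z>\sqrt\delta/4$, of
\begin{align*}
 \E[M_T;\ \Upsilon_T\le4r]&=M_0^\nu\,\E^\nu\left[\Upsilon_T^{d-p}\,Y_T^{2\tau}\,S_T^{\nu_0-\nu};\ \Upsilon_T\le4r\right]\\
 &\le c\,r^{d-p}\,\delta^\tau\,M_0^\nu\,\E^\nu\left[S_T^{\nu_0-\nu}\right].
\end{align*}
Now $u_T-u_0\le c\log(1/\delta)$, and $\nu-\nu_0<\nu$. Lemma \ref{angle} and the tail of $\Xi$, applied on each unit clock interval, give $\E^\nu[S_T^{\nu_0-\nu}]\le c\,S_0^{\nu_0-\nu}\log(1/\delta)$. Finally, $M_0^\nu S_0^{\nu_0-\nu}\le(\Im z)^{p-2\tau-2}$, which is integrable on $\mathcal D$ by \eqref{ptau}.
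\end{proof}

In the following, $\e$ is small, $\delta$ runs through small negative powers of $2$, and statements hold with probability one. If $t\in E_\alpha\cap(t_1,t_2)$, then for every small $\delta$ there is a dyadic interval $I$ of length $\delta$, meeting $[t-\delta,t+\delta]$, such that
\begin{equation}\label{cover}
 \Theta(I)\ge\delta^{d\alpha+\e},\qquad \Theta[t',t'+\delta]\le\delta^{d\alpha-\e}\ \text{ for all }t'\in I.
\end{equation}
If $\nu<\nu_0$, Lemma \ref{positive} gives
\begin{equation}\label{large}
 \sum_{I\subset[t_1,t_2],\ |I|=\delta}\Theta(I)^{p/d}\le\delta^{\tau-\e}.
\end{equation}
If $\nu\ge\nu_0$, Lemma \ref{uniform}, Lemma \ref{mass} with $r=\delta^{\alpha-2\e}$, and the Borel-Cantelli lemma give
\begin{equation}\label{small}
 \int_{t_1}^{t_2}1\{\Theta[t,t+\delta]\le\delta^{d\alpha-\e}\}\,d\Theta_t\le\delta^{d\alpha-\Lambda-c\e}.
\end{equation}
In either case at most $\delta^{-\Lambda-c\e}$ intervals in $[t_1,t_2]$ satisfy \eqref{cover}. Hence $\dim E_\alpha\le\Lambda$ for $\alpha\in[\alpha_-,\alpha_+]$.

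By \eqref{Lambda}, $d\alpha>\Lambda$ when $\alpha\ne2-d$. If $\alpha>2-d$, the bound \eqref{small} is summable in $\delta$. If $\alpha<2-d$, then by \eqref{large} the intervals with $\Theta(I)\ge\delta^{d\alpha}$ have total mass at most $\delta^{d\alpha-\Lambda-\e}$. Adding their neighbors at most triples this, and it is again summable. The Borel-Cantelli lemma for the measure $d\Theta$ shows that $d\Theta$-almost every $t$ lies in $E_{2-d}$.

\subsection{Lower bound}

Fix $\nu\in(\nu_-,\nu_+)$, so that $\Lambda>0$. We call $z\in Q$ \emph{regular up to $v$} if \eqref{osc} holds with $m=\infty$ and $|B(r)|\le L+r^{2/3}$ for $r\in[u_0,v]$. By \eqref{brown} we can fix $L$ so that this has $\Prob^\nu$-probability at least $1/2$ for all $v$. By Lemma \ref{ray} and \eqref{linear}, such a point satisfies, at clock times $r\le v$,
\begin{equation}\label{regular}
 Y=e^{-a(1+2\nu)r+o(r)},\qquad S=Y^{o(1)},\qquad \Upsilon=Y^{2\alpha+o(1)},\qquad N=Y^{2\Lambda+o(1)}.
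\end{equation}
The errors are bounded deterministically as $r\to\infty$. Also $t_z(v)-t_z(r)\le Y(r)^{2+o(1)}$. If $r\le v-1$, then $Y(v)\le e^{-a}Y(r)$, and so $t_z(v)-t_z(r)\ge c\,Y(r)^2$.

Let $\mathfrak m_m$ be the image under $z\mapsto t_z(m)$ of the measure
\[ M^\nu(m)\,1\{z\text{ regular up to }m\}\,dA(z) \]
on $Q$. It is supported on a fixed interval $[0,t^*]$, and its expected mass is comparable to one. For $0\le\beta<\Lambda$ let $k_m(x)=(|x|+e^{-2a(1+2\nu)m})^{-\beta}$. Let $t=t_z(m)$. If $w$ is regular up to $m$ and $t_w(m)\ge t$, the bounds above give $k_m(t_w(m)-t)\le c\,Y_t(w)^{-2\beta-o(1)}$. By the martingale property and \eqref{regular},
\[ \E\Big[\int_{[t,\infty)}k_m(t'-t)\,\mathfrak m_m(dt')\ \Big|\ \F_t\Big]\le c\int(\Im\zeta)^{2\Lambda-2\beta-o(1)}\,dA_h(\zeta), \]
where the integral is over $\Im\zeta\le1$, $|\zeta|\le c\,(\Im\zeta)^{1-o(1)}$. It is finite. So $\E\iint k_m(t'-t)\,\mathfrak m_m(dt)\,\mathfrak m_m(dt')\le c_\beta$ for all $m$, and the case $\beta=0$ bounds the second moment of the mass.

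Fix a sequence $\beta_i\uparrow\Lambda$. By the second moment method and Markov's inequality, with probability at least $c$ the mass of $\mathfrak m_m$ is at least $c$ and each $\beta_i$-energy is at most a constant $C_i$. With positive probability this happens for infinitely many $m$. Then a subsequence converges to a nonzero measure $\mathfrak m$ with finite $\beta$-energy for all $\beta<\Lambda$. Such a measure gives no mass to sets of dimension less than $\Lambda$. We show that $\mathfrak m$-almost every $t$ lies in $E_\alpha$.

If $t$ is in the support of $\mathfrak m$, then along a subsequence there are points $z_m\to z\in Q$, regular up to $m$, with $t_{z_m}(m)\to t$. In particular $t>0$. Apply \eqref{regular} and the bounds on $t_z(v)-t_z(r)$ to $z_m$ at a time $t'<t$, and let $m\to\infty$. We find that $z\in H_{t'}$ and that, as $t-t'\asymp\delta\to0$,
\begin{equation}\label{limit}
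 Y_{t'}(z)=\delta^{\frac12+o(1)},\qquad S_{t'}(z)=\delta^{o(1)},\qquad \Upsilon_{t'}(z)=\delta^{\alpha+o(1)}.
\end{equation}
It follows that $z=\gamma(t)$. By distortion, $D_{t'}(\sqrt\delta)=\delta^{\alpha+o(1)}$ and $\chi(f_{t'}(i\sqrt\delta))=\delta^{o(1)}$. Lemma \ref{uniform}, applied at $t'=t-\delta$, gives
\begin{equation}\label{below}
 \Theta[t-\delta,t]\ge\delta^{d\alpha+o(1)}.
\end{equation}

For the reverse inequality fix a small $\e>0$. For a dyadic interval $[t',t'+\delta]$, let $\hat\gamma,\hat\Theta$ be as in (N3) with $T=t'$ and $y=\sqrt\delta$. Call the interval \emph{bad} if $F_{t'}(f_{t'}(i\sqrt\delta))\ge\delta^{\Lambda+\e}$ and either $\hat\Theta_3$ or the $\beta_0$-H\"older seminorm of $\hat\gamma$ on $[0,3]$ exceeds $\delta^{-2\e}$. By \eqref{tip} and Proposition \ref{first}, the expected number of intervals of length $\delta$ that meet the first condition is at most $c\,\delta^{-\Lambda-\e}$. By (N4), the second condition has conditional probability at most $c\,\delta^{2\e}$. So the expected number of bad intervals of length $\delta$ is at most $c\,\delta^{-\Lambda+\e}$. With probability one, the set of times within distance $|I|$ of infinitely many bad intervals $I$ therefore has dimension less than $\Lambda$, and is $\mathfrak m$-null.

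Let $t$ be in the support of $\mathfrak m$ but not in this set. For small dyadic $\delta$ choose $t'\in\delta\Z$ with $\delta\le t-t'<2\delta$. By \eqref{tip} and \eqref{limit}, $F_{t'}(f_{t'}(i\sqrt\delta))=\delta^{\Lambda+\e/2+o(1)}$. So the second condition fails for $[t',t'+\delta]$. At the time corresponding to $t$, the curve $\hat\gamma$ is at $Z_{t'}(z)/\sqrt\delta$, whose imaginary part is $\delta^{o(1)}$. Let $\delta'=\delta^{1+3\e/\beta_0}$. During the times corresponding to $[t-\delta',t+\delta']$, the curve $\hat\gamma$ stays within distance $\delta^\e$ of this point. By (N3) and distortion,
\[ \Theta[t-\delta',t+\delta']\le c\,\delta^{d/2}\,[\Upsilon_{t'}(z)/Y_{t'}(z)]^d\,\hat\Theta_3\le\delta^{d\alpha-2\e+o(1)}. \]
Letting $\e\downarrow0$ along a sequence and using \eqref{below}, we see that $\mathfrak m$-almost every $t$ is in $E_\alpha$.

Thus $\dim(E_\alpha\cap(0,t^*+1))\ge\Lambda$ with positive probability. By scaling, the same probability applies to $E_\alpha\cap(0,\e)$ for every $\e>0$. Blumenthal's zero-one law shows that it equals one. \qed

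\end{document}
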